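\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\emb}{\hookrightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definitions}[lemma]{Definitions}

\title{Indivisibility and squares of ultrametric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A metric space is indivisible if every finite colouring of its points is constant on some isometric copy of it. We show that, for countable ultrametric spaces, this property is governed by the Cartesian square. A space $M$ with no infinite strictly increasing sequence of balls is indivisible as soon as $M\times M$ embeds into $M$. The converse always holds up to the multiplicities of sons. It holds exactly when sons are infinitely repeated, and when there are finitely many distances. No homogeneity is assumed. Up to equimorphy, the countable indivisible ultrametric spaces with a given finite set of positive distances correspond to the partitions of that set. We also characterize the oscillation stable spaces among all bounded separable ultrametric spaces whose distances accumulate only at $0$.
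\end{abstract}

\maketitle

\section*{Introduction}

Colour the points of a metric space $M$ with finitely many colours. If some colour class always contains an isometric copy of $M$, then $M$ is called \emph{indivisible}. It is enough to test two colours. The notion goes back to Fra\"\i ss\'e \cite{Fra}. For metric spaces, it owes much of its interest to the work of Kechris, Pestov and Todorcevic \cite{KPT} on its approximate form, oscillation stability. The main positive results concern homogeneous spaces: the Urysohn sphere is oscillation stable \cite{NS}, and the Urysohn spaces with finitely many distances are indivisible \cite{Sau}.

Delhomm\'e, Laflamme, Pouzet and Sauer \cite{DLPS1} showed that an indivisible ultrametric space is \emph{well founded}, meaning that it has no infinite strictly increasing sequence of balls. They also determined the countable homogeneous indivisible ultrametric spaces (see also Nguyen Van Th\'e \cite{NVT}). In \cite{DLPS2} they set the goal of describing all countable indivisible ultrametric spaces. They characterized those which are hereditarily indivisible and have a weak form of homogeneity, called spec-endogeneity. They also proved that every countable well founded ultrametric space has a countable indivisible extension. Without homogeneity, the only classification we know of is that of equivalence relations, which is the case of two positive distances \cite{Kur}.

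We show that the key to the problem is the square $M\times M$, endowed with the maximum distance. Write $X\emb Y$ if $X$ embeds isometrically into $Y$. Let $M^\sharp$ be obtained from $M$ by repeating each son of each ball infinitely often. For every countable well founded ultrametric space $M$ we prove (Theorem \ref{thm:sandwich}) that
\[
M\times M\emb M\quad\Longrightarrow\quad M\text{ is indivisible}\quad\Longrightarrow\quad M\times M\emb M^\sharp .
\]
Only the multiplicities of sons separate the two outer conditions. Call $M$ \emph{tame} if its sons are already infinitely repeated, except perhaps at finitely many levels at the top of its tree of balls. Our main result (Theorem \ref{thm:main}) is that
\begin{quote}
\emph{a countable tame ultrametric space is indivisible if and only if it is well founded and contains an isometric copy of its square.}
\end{quote}

Three descriptions follow in which no hypothesis on sons is made.
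\begin{enumerate}
\item Up to equimorphy, the countable indivisible ultrametric spaces with $n$ prescribed positive distances form an explicit list, whose length is the $n$-th Bell number (Theorem \ref{thm:bell}).
\item A bounded separable ultrametric space whose distances accumulate only at $0$, for instance any subspace of the Baire space, is oscillation stable if and only if it contains its square at every positive scale (Theorem \ref{thm:osc}).
\item A countable ultrametric space is hereditarily indivisible if and only if it is well founded and each of its balls contains its own square (Corollary \ref{cor:hered}).
\end{enumerate}
We do not obtain an exact criterion for the indivisibility of spaces which are not tame. For these the first implication above can be strict (Proposition \ref{prop:example}). Among tame spaces, on the other hand, no Borel condition can replace ours (Proposition \ref{prop:analytic}).

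Some ingredients have antecedents. Powers of finite metric spaces and the Hales--Jewett theorem are used in \cite{DLPS1} to build indivisible sums. Passing to the maximal balls which are large for one colour is an idea from \cite{DLPS1,DLPS2}. The alternative in Theorem \ref{thm:product} is analogous to Wadge's lemma \cite{Kec}. Ishiki \cite{Ish} showed that the Urysohn ultrametric spaces are isometric to their squares.

Section 1 fixes the terminology and gives an embedding lemma. Section 2 relates partitions to products, in both directions. Section 3 deals with finite multiplicities and contains the main theorem. Section 4 shows the limits of the description.

\section{Ultrametric spaces, sons and products}

From now on a \emph{space} is a non-empty ultrametric space, and countable sets may be finite. Embeddings and copies are isometric. Two spaces are \emph{equimorphic} if each embeds into the other.

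\subsection{Balls and sons}
For a space $X$ and $x\in X$, we set $\Spec(X,x):=\{d(x,y):y\in X\}$. The union of these sets is the \emph{spectrum} $\Spec(X)$. We write $X[x,t]$ for the closed ball of center $x$ and radius $t\geq 0$. A \emph{ball} is an open ball, a closed ball or $X$ itself. Every point of a ball is a center of it. Two balls are either nested or disjoint, and in the second case the distance from a point of one to a point of the other is constant. Hence, if a well founded space is covered by balls, the maximal members of the cover form a partition.

Let $t>0$. The \emph{$t$-sons} of a space of diameter at most $t$ are its open balls of radius $t$. They form a partition and lie at distance $t$ from each other. We allow the case of a single $t$-son. Thus $X[x,t]$ has at least two $t$-sons exactly when $t\in\Spec(X,x)$. When $t$ is the diameter and is attained, we speak simply of \emph{sons}.

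For $r\geq0$, the closed balls of radius $r$ of $X$, with their mutual distances, form a space $X_r$. The \emph{$D$-sum} of a family of spaces of diameter at most $D$, where $D>0$, is their disjoint union, with distinct summands at distance $D$.

We use the following result.

\begin{theorem}[\cite{DLPS1,DLPS2}]\label{thm:known}
Let $M$ be an indivisible space with at least two points. Then $M$ is well founded, its diameter is attained, and each son of $M$ embeds into infinitely many sons of $M$.
\end{theorem}

\subsection{Products and repetition of sons}
The product $A\times B$ carries the ultrametric
\[
d((a,b),(a',b')):=\max\{d(a,a'),d(b,b')\}.
\]
Its balls are products of a ball of $A$ and a ball of $B$, so it is well founded if $A$ and $B$ are. We have
\[
\Spec(A\times B,(a,b))=\Spec(A,a)\cup\Spec(B,b).
\]
The $t$-sons of $A[a,t]\times B[b,t]$ are the products of a $t$-son of $A[a,t]$ and a $t$-son of $B[b,t]$. If $\varphi:A\to B$ is \emph{non-expansive}, that is $1$-Lipschitz, its graph is a copy of $A$.

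\begin{definitions}
A space $X$ is \emph{replete} if, for every $x\in X$ and every positive $t\in\Spec(X,x)$, each $t$-son of $X[x,t]$ embeds into infinitely many $t$-sons of $X[x,t]$.

It is \emph{tame} if there is $r\geq0$ such that $\Spec(X)\cap(r,\infty)$ is finite and all closed balls of radius $r$ are replete.
\end{definitions}

The first condition appears in Section 2.1 of \cite{DLPS2}. It passes to balls and to finite products. Bounded replete spaces are tame, and so are all spaces with a finite spectrum.

Every space $X$ has a replete extension $X^\sharp$. Its points are the pairs $(x,u)$, where $x\in X$ and $u:(0,\infty)\to\omega$ has a finite support included in $\Spec(X,x)$. The distance is
\[
d((x,u),(x',u')):=\max\bigl(\{d(x,x')\}\cup\{t:u(t)\neq u'(t)\}\bigr).
\]

\begin{lemma}\label{lem:sharp}
Let $t\in\Spec(X,x)$ be positive and let $X'$ be a $t$-son of $X[x,t]$. Then $X^\sharp[(x,0),t]$ has infinitely many $t$-sons isometric to $(X')^\sharp$.
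\end{lemma}

\begin{proof}
For $y\in X'$ we have $t\in\Spec(X,y)$ and $\Spec(X,y)\cap[0,t)=\Spec(X',y)$. So, for each $n<\omega$, the points $(y,u)$ with $y\in X'$, $u(t)=n$ and $u=0$ on $(t,\infty)$ form such a $t$-son.
\end{proof}

\subsection{An embedding lemma}

\begin{lemma}\label{lem:embed}
Let $\mathcal R$ be a class of pairs $(X,Y)$ of spaces, with $X$ countable. Suppose that for all $(X,Y)\in\mathcal R$ and $x\in X$ there is $y\in Y$ with the following property.
\begin{itemize}
\item[$(*)$] For each $t>0$ there is an injection $X'\mapsto Y'$, from the $t$-sons of $X[x,t]$ not containing $x$ to the $t$-sons of $Y[y,t]$ not containing $y$, such that $(X',Y')\in\mathcal R$.
\end{itemize}
Then $X\emb Y$ for all $(X,Y)\in\mathcal R$.
\end{lemma}

\begin{proof}
Let $(X,Y)\in\mathcal R$ and enumerate $X$. Send its first point $x$ to a point $y$ given by $(*)$. As $t$ varies, the sets $X'$ in $(*)$ partition $X\setminus\{x\}$. A $t$-son among them is at distance $t$ from $x$, and at distance $\max\{t,t'\}$ from any other $t'$-son among them. The same holds for $y$ and the sets $Y'$.

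Now treat each pair $(X',Y')$ in the same way, starting from the first point of $X'$, and continue for $\omega$ rounds. The $n$-th point of $X$ receives an image within $n$ rounds. Given two points, consider the first round after which they no longer lie in a common piece. The remarks above, applied to that round, show that their distance is preserved.
\end{proof}

Since $X$ is countable, $(*)$ holds whenever each $t$-son $X'$ has infinitely many $t$-sons $Y'$ with $(X',Y')\in\mathcal R$.

\section{Partitions and products}

We write $C\to(A,B)$ if every colouring of $C$ in red and blue yields a red copy of $A$ or a blue copy of $B$. Thus $M$ is indivisible if and only if $M\to(M,M)$.

\subsection{From products to partitions}

\begin{theorem}\label{thm:product}
Let $A$ be a countable space and $B$ a well founded space. For every colouring of $A\times B$ in red and blue, there is a non-expansive map $\varphi:A\to B$ such that all points $(a,\varphi(a))$ are red, or a non-expansive map $\psi:B\to A$ such that all points $(\psi(b),b)$ are blue. In particular $A\times B\to(A,B)$.
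\end{theorem}

\begin{proof}
Call a ball $P\times Q$ of $A\times B$ \emph{large} if there is a non-expansive $\psi:Q\to P$ such that $(\psi(b),b)$ is blue for all $b\in Q$. Call a ball, or a point, \emph{free} if it lies in no large ball. A blue singleton is large, so free points are red. A ball containing a free point is free. We may suppose that $A\times B$ is not large, and then it is free.

\begin{claim}\label{claim:free}
If $P\times Q$ is a free ball and $a\in P$, then $(a,b)$ is free for some $b\in Q$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:free}]
Suppose not. Then $\{a\}\times Q$ is covered by the large balls which meet it. None of them contains $P\times Q$, so all are included in $P\times Q$. Their second factors cover $Q$, and the maximal ones among these factors partition $Q$.

For each such maximal $Q'$, choose one of our large balls $P'\times Q'$, so that $a\in P'$, and a map $Q'\to P'$ witnessing that it is large. Let $\psi:Q\to P$ be the union of these maps. If $b',b''$ lie in distinct blocks $Q',Q''$, the balls $P'\times Q'$ and $P''\times Q''$ are disjoint. Hence
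\[
d\bigl((\psi(b'),b'),(\psi(b''),b'')\bigr)=d\bigl((a,b'),(a,b'')\bigr)=d(b',b'').
\]
So $\psi$ is non-expansive and $P\times Q$ is large, a contradiction.
\end{proof}

Enumerate $A$ as $a_0,a_1,\dots$. We define $\varphi$ so that each $(a_n,\varphi(a_n))$ is free. Claim \ref{claim:free} gives $\varphi(a_0)$. For $n>0$, let $a_j$ be a point nearest to $a_n$ among $a_0,\dots,a_{n-1}$, and set $t:=d(a_n,a_j)$. The ball $A[a_j,t]\times B[\varphi(a_j),t]$ is free. By Claim \ref{claim:free} we can choose $\varphi(a_n)\in B[\varphi(a_j),t]$ with $(a_n,\varphi(a_n))$ free.

For $i<n$ we have $t\leq d(a_n,a_i)$, and hence $d(a_j,a_i)\leq d(a_n,a_i)$. By induction,
\[
d(\varphi(a_n),\varphi(a_i))\leq\max\{t,d(a_j,a_i)\}\leq d(a_n,a_i).
\]
Thus $\varphi$ is non-expansive, and its graph is red.
\end{proof}

\subsection{From partitions to products}
We show that the partition relation descends first to the balls around a suitable point, and then to their sons.

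\begin{lemma}\label{lem:local}
Suppose that $E$ is well founded and $E\to(P,Q)$. For all $a\in P$ and $b\in Q$ there is $y\in E$ such that
\[
E[y,t]\to(P[a,t],Q[b,t])\quad\text{for every }t>0.
\]
\end{lemma}

\begin{proof}
Otherwise $E$ is covered by balls $E[y,t]$ for which this relation fails. The maximal ones partition $E$. For each maximal one $F$, choose a corresponding radius $t_F$, and a colouring of $F$ with no red copy of $P[a,t_F]$ and no blue copy of $Q[b,t_F]$. This colours $E$.

An embedding of $P$ into $E$ sends $a$ into some $F$, hence sends $P[a,t_F]$ into $F$. So its image is not red. Likewise no copy of $Q$ is blue. This contradicts $E\to(P,Q)$.
\end{proof}

\begin{lemma}\label{lem:sons}
Let $F,P,Q$ have diameter at most $t$, with $F\to(P,Q)$. Suppose that $P$ has at least two $t$-sons. Let $P'$ and $Q'$ be $t$-sons of $P$ and $Q$, and let $\mathcal S$ be the set of $t$-sons $F'$ of $F$ such that $F'\to(P',Q')$.
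\begin{enumerate}
\item $F$ has at least two $t$-sons, and $\mathcal S$ is non-empty.
\item If $P'$ embeds into infinitely many $t$-sons of $P$, then $\mathcal S$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
Colour the members of $\mathcal S$ red. Colour every other $t$-son of $F$ so that it contains no red copy of $P'$ and no blue copy of $Q'$. A copy of $P'$ or $Q'$ in $F$ lies in a single $t$-son. So there is no blue copy of $Q$, and therefore there is a red copy of $P$. Its distinct $t$-sons lie in distinct $t$-sons of $F$, and those which contain a copy of $P'$ lie in members of $\mathcal S$. Both items follow.
\end{proof}

\begin{theorem}\label{thm:converse}
Let $A,B$ be countable spaces and $C$ a well founded space.
\begin{enumerate}
\item If $C\to(A,B)$, then $A\times B\emb C^\sharp$.
\item If $A$ and $B$ are replete, then $C\to(A,B)$ if and only if $A\times B\emb C$.
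\end{enumerate}
\end{theorem}

\begin{proof}
Item (1). Let $\mathcal R$ consist of the pairs $(P\times Q,Y)$ such that $P,Q$ are countable and $Y$ is isometric to $E^\sharp$ for some well founded $E$ with $E\to(P,Q)$. We check the hypothesis of Lemma \ref{lem:embed}.

Given $(a,b)\in P\times Q$, take $y\in E$ as in Lemma \ref{lem:local}. Condition $(*)$ is void unless $t$ belongs to $\Spec(P,a)$ or to $\Spec(Q,b)$. By symmetry, suppose $t\in\Spec(P,a)$. Let $P'\times Q'$ be a $t$-son of $P[a,t]\times Q[b,t]$. By Lemma \ref{lem:sons}(1), $t\in\Spec(E,y)$, and some $t$-son $E'$ of $E[y,t]$ satisfies $E'\to(P',Q')$. By Lemma \ref{lem:sharp}, infinitely many $t$-sons of $E^\sharp[(y,0),t]$ are isometric to $(E')^\sharp$. Hence $(*)$ holds for the point $(y,0)$.

Item (2). Let $\mathcal R$ consist of the pairs $(P\times Q,E)$ such that $P,Q$ are countable and replete, $E$ is well founded and $E\to(P,Q)$. With $y,t,P',Q'$ as above, Lemma \ref{lem:sons}(2) gives infinitely many $t$-sons $E'$ of $E[y,t]$ with $E'\to(P',Q')$. Since $P'$ and $Q'$ are replete, $(*)$ holds for $y$. Lemma \ref{lem:embed} gives the direct implication.

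Conversely, if $A\times B\emb C$, then $B$ embeds into $C$, so it is well founded. Theorem \ref{thm:product} gives $C\to(A,B)$.
\end{proof}

\subsection{Indivisibility}

\begin{theorem}\label{thm:sandwich}
For a countable space $M$, each of the following properties implies the next one.
\begin{itemize}
\item[(i)] $M$ is well founded and $M\times M\emb M$.
\item[(ii)] $M$ is indivisible.
\item[(iii)] $M$ is well founded and $M\times M\emb M^\sharp$.
\end{itemize}
If $M$ is replete, then {\rm (i)} and {\rm (ii)} are equivalent.
\end{theorem}

\begin{proof}
Apply Theorems \ref{thm:known}, \ref{thm:product} and \ref{thm:converse} with $A=B=C=M$.
\end{proof}

A space is \emph{hereditarily indivisible} if all its balls are indivisible. The next result describes these spaces without the spec-endogeneity assumed in \cite{DLPS2}.

\begin{corollary}\label{cor:hered}
A countable space is hereditarily indivisible if and only if it is well founded and $P\times P\emb P$ for each of its balls $P$.
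\end{corollary}

\begin{proof}
By Theorem \ref{thm:known}, a hereditarily indivisible space is well founded and replete. Apply Theorem \ref{thm:sandwich} to each ball.
\end{proof}

We can also generate all the replete indivisible spaces. Let $\mathcal F=(A_i)_{i\in I}$ be a non-empty countable family of countable well founded spaces of diameter at most $D$, with $D>0$. Let $H_D(\mathcal F)$ be the $D$-sum of the products $A_{i_1}\times\dots\times A_{i_n}$, over all non-empty finite sequences $(i_1,\dots,i_n)$ in $I$.

\begin{corollary}\label{cor:hull}
\begin{enumerate}
\item $H_D(\mathcal F)$ is indivisible.
\item If the $A_i$ are replete, $H_D(\mathcal F)$ embeds into every indivisible space of diameter $D$ into which all the $A_i$ embed.
\item A countable replete indivisible space of diameter $D$ is equimorphic to $H_D(\mathcal F)$, where $\mathcal F$ is the family of its sons.
\end{enumerate}
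\end{corollary}

\begin{proof}
Item (1). Every proper ball lies in a summand, so $H_D(\mathcal F)$ is well founded. Its square is the $D$-sum of the products of two summands. Each such product embeds into infinitely many summands, so the square embeds into $H_D(\mathcal F)$. Apply Theorem \ref{thm:sandwich}.

Item (2). Let $M$ be such a space. If $A,B\emb M$ then $M\to(A,B)$. So, by Theorem \ref{thm:converse}(2) and induction, every summand of $H_D(\mathcal F)$ embeds into $M$. Each son of $H_D(\mathcal F)$ therefore embeds into a son of $M$, hence into infinitely many by Theorem \ref{thm:known}. Send distinct sons into distinct sons.

Item (3) follows from item (2), since the space is the $D$-sum of its sons.
\end{proof}

In particular, if $A$ is countable and well founded, with diameter $D>0$, then the $D$-sum of $A,A^2,A^3,\dots$ is an indivisible extension of $A$ with the same spectrum. The existence of such an extension was proved in \cite{DLPS2} by other means. When $A$ is replete, this one is the least with respect to embeddability.

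\section{Finite multiplicities}

The aim of this section is the following theorem, together with its counterparts for finite spectra and for oscillation stability.

\begin{theorem}\label{thm:main}
A countable tame ultrametric space $M$ is indivisible if and only if it has no infinite strictly increasing sequence of balls and $M\times M$ embeds isometrically into $M$.
\end{theorem}

When a son is repeated only finitely often, Lemma \ref{lem:sons} does not supply enough room for a product. We make up for this with one additional colour for each of the finitely many distances concerned.

\subsection{Wide and narrow spaces}
Let $V$ be a finite non-empty set of positive reals. A set is \emph{$s$-equilateral} if any two distinct points of it are at distance $s$. Singletons are $s$-equilateral.

\begin{definitions}
Let $s\leq t$ in $V$. A space is \emph{$(s,t)$-wide} if one of its closed balls of radius $t$ contains $s$-equilateral sets of every finite size.

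A \emph{pattern} on $V$ is a map $\pi:V\to V$ such that $s\leq\pi(s)=\pi(\pi(s))$ for all $s$.

A space is \emph{$\pi$-narrow} if it is countable, its spectrum is included in $V\cup\{0\}$, and it is not $(s,t)$-wide for any $s,t\in V$ with $s\leq t<\pi(s)$.
\end{definitions}

Patterns correspond bijectively to partitions of $V$, the value $\pi(s)$ being the largest element of the block of $s$. The largest size of an $s$-equilateral subset of a closed ball of radius $s$ is the number of its $s$-sons, and these numbers multiply in a product. So a product of two $\pi$-narrow spaces is $\pi$-narrow.

Set
\[
N_\pi:=\{x\in\omega^V: x_s\leq x_{\pi(s)}\text{ for all }s\in V\},
\]
with $d(x,y):=\max\{s:x_s\neq y_s\}$ for $x\neq y$.

\begin{lemma}\label{lem:N}
The space $N_\pi$ is $(s,t)$-wide if and only if $t\geq\pi(s)$. Every $\pi$-narrow space embeds into $N_\pi$.
\end{lemma}

\begin{proof}
If $t<\pi(s)$, then $x_{\pi(s)}$ is constant on each closed ball of radius $t$. So $x_s$ is bounded there, and so is the size of the $s$-equilateral sets. On the other hand, the points which vanish outside $\{s,\pi(s)\}$ lie in one closed ball of radius $\pi(s)$, and include $s$-equilateral sets of every finite size.

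Let $Z$ be $\pi$-narrow. For each $s\in V$, we label the $s$-sons of each closed ball of radius $s$ with distinct natural numbers. Let $f(z)_s$ be the label of the $s$-son containing $z$. Any such labelling gives an isometric map $f:Z\to\omega^V$.

If $s<\pi(s)$, each of these balls has finitely many $s$-sons, and we use an initial segment of $\omega$. Now let $t=\pi(t)$ and let $Y$ be a $t$-son. For $s<t$ with $\pi(s)=t$, the labels at level $s$ are bounded on $Y$, because $Y$ is a closed ball whose radius is the predecessor of $t$ in $V$. Give $Y$ a label above these finitely many bounds. Then $f$ takes its values in $N_\pi$.
\end{proof}

\subsection{Embedding narrow spaces}\label{sub:narrow}
In this subsection, $M$ is a space and $r\geq0$. We suppose that $M_r$ is countable and that $V:=\Spec(M)\cap(r,\infty)$ is finite and non-empty. For $t\in V$, we denote by $t^-$ its predecessor in $V\cup\{r\}$. The $t$-sons of a closed ball of radius $t$ are then closed balls of radius $t^-$.

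Fix $\rho\in\{0,r\}$. A colouring is \emph{admissible} if it is constant on each closed ball of radius $\rho$. We write $\to_\rho$ for the partition relation restricted to admissible colourings. We assume:
\begin{itemize}
\item[(H)] Every admissible finite colouring of $M$ is constant on a copy of $M$.
\end{itemize}

\begin{lemma}\label{lem:pattern}
For each $s\in V$ there is a least $t\in V$ such that $M$ is $(s,t)$-wide. Denote it by $\pi(s)$. Then $\pi$ is a pattern and $M_r$ is $\pi$-narrow.
\end{lemma}

\begin{proof}
Suppose that the $s$-equilateral subsets of $M$ have at most $m$ points. Number the $s$-sons of each closed ball of radius $s$ injectively by $1,\dots,m$, and colour each point by the number of its $s$-son. This colouring is admissible, and points at distance $s$ get different colours, contrary to (H). So $M$ is $(s,\max V)$-wide, and $\pi(s)$ exists.

Suppose that $t:=\pi(s)>s$. Some closed ball of radius $t$ contains $s$-equilateral sets of every finite size. Each of these sets lies in one $t$-son, and their sizes are bounded in each $t$-son, as $M$ is not $(s,t^-)$-wide. So the ball has infinitely many $t$-sons, and $\pi(t)=t$.

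Finally, $M$ and $M_r$ are $(s,t)$-wide for the same $s,t\in V$.
\end{proof}

Recall that the points of $M_r$ are balls of $M$, and thus are themselves spaces.

\begin{proposition}\label{prop:narrow}
Let $Z$ be $\pi$-narrow and let $p,q:Z\to M_r$ be non-expansive. There is an embedding $f:Z\to M_r$ such that
\begin{equation}\label{eq:arrow}
f(z)\to_\rho(p(z),q(z))\quad\text{for all }z.
\end{equation}
\end{proposition}

\begin{proof}
Let $t\in V\cup\{r\}$ and let $Y$ be a closed ball of $Z$ of radius $t$. The radius is regarded as part of the data. Let $P(Y)$ be the closed ball of $M$ of radius $t$ which contains all $p(z)$ with $z\in Y$. Define $Q(Y)$ from $q$ in the same way. For $s\in V$ with $s\leq t<\pi(s)$, let $m(Y,s)$ be the largest size of an $s$-equilateral subset of $Y$. It is finite because $Z$ is $\pi$-narrow.

Let $E$ be a closed ball of $M$ of radius $t$. Consider the admissible colourings of $E$ whose colours are red, blue and the elements $s\leq t$ of $V$. We say that $E$ \emph{suits} $Y$ if each of them yields one of the following:
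\begin{itemize}
\item[(a)] a red copy of $P(Y)$ or a blue copy of $Q(Y)$;
\item[(b)] for some $s$ with $\pi(s)\leq t$, an $(s,\pi(s))$-wide set of colour $s$;
\item[(c)] for some $s\leq t$ with $\pi(s)>t$, an $s$-equilateral set of colour $s$ and size $m(Y,s)$.
\end{itemize}
For $t=\max V$, the space $M$ suits $Z$. Indeed, by (H) there is a copy of $M$ of a single colour, and it yields (a) or (b).

\begin{claim}\label{claim:count}
Let $t\in V$. Suppose that $E$ suits $Y$, and let $Y'$ be a $t$-son of $Y$. Let $\mathcal S$ be the set of $t$-sons of $E$ which suit $Y'$ at radius $t^-$. If $\pi(t)=t$, then $\mathcal S$ is infinite. If $\pi(t)>t$, then $|\mathcal S|\geq m(Y,t)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:count}]
Give the colour $t$ to the members of $\mathcal S$. On every other $t$-son, use a colouring which shows that it does not suit $Y'$. Such a colouring does not use the colour $t$. We obtain an admissible colouring of $E$.

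A copy of $P(Y')$ lies in a single $t$-son, so none is red. Since $P(Y')\subseteq P(Y)$, no copy of $P(Y)$ is red. Likewise no copy of $Q(Y)$ is blue. So (a) fails.

Let $s<t$. If $\pi(s)<t$, a closed ball of radius $\pi(s)$ lies in a single $t$-son, so the colour $s$ does not yield (b). If $\pi(s)\geq t$, there is no $s$-equilateral set of colour $s$ and size $m(Y',s)$, since it too would lie in a single $t$-son. This excludes (b) when $\pi(s)=t$. It excludes (c) when $\pi(s)>t$, because $m(Y',s)\leq m(Y,s)$.

Hence it is the colour $t$ which yields (b) or (c). The points of a $t$-equilateral set of colour $t$ lie in distinct members of $\mathcal S$, and the claim follows.
\end{proof}

We now prove, by induction on $t\in V\cup\{r\}$, that if $E$ suits $Y$ then there is an embedding $f:Y\to E_r$ satisfying \eqref{eq:arrow}.

If $t=r$, then $Y$ is a single point $z$, and the hypothesis says that $E\to_\rho(p(z),q(z))$. Set $f(z):=E$.

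Let $t\in V$. The ball $Y$ has countably many $t$-sons, and exactly $m(Y,t)$ of them if $\pi(t)>t$. By Claim \ref{claim:count} we can assign to them, one after the other, distinct $t$-sons of $E$ which suit them. The union of the embeddings given by the induction hypothesis is the required embedding.

The case $t=\max V$ is the proposition.
\end{proof}

Taking for $p$ and $q$ the two projections of the $\pi$-narrow space $M_r\times M_r$, we get:

\begin{corollary}\label{cor:square}
There is an embedding $f:M_r\times M_r\to M_r$ such that $f(P,Q)\to_\rho(P,Q)$ for all $P,Q\in M_r$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:sandwich}, it remains to embed $M\times M$ into $M$ when $M$ is tame and indivisible. Let $r$ witness tameness. If no distance exceeds $r$, then $M$ is replete and Theorem \ref{thm:sandwich} applies.

Otherwise, take $f$ as in Corollary \ref{cor:square}, with $\rho=0$. The members of $M_r$ are replete and well founded. By Theorem \ref{thm:converse}(2), $P\times Q\emb f(P,Q)$ for all $P,Q\in M_r$. The sets $P\times Q$ are the closed balls of radius $r$ of $M\times M$, and $f$ preserves their mutual distances. So the union of these embeddings embeds $M\times M$ into $M$.
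\end{proof}

\subsection{Indivisible spaces with a finite spectrum}

\begin{theorem}\label{thm:bell}
Let $V$ be a set of $n\geq1$ positive reals. A countable ultrametric space with spectrum $V\cup\{0\}$ is indivisible if and only if it is equimorphic to $N_\pi$ for some pattern $\pi$ on $V$. This pattern is unique. Hence, up to equimorphy, the number of such spaces is the $n$-th Bell number: $1,2,5,15,52,\dots$
\end{theorem}

\begin{proof}
The space $N_\pi$ has spectrum $V\cup\{0\}$, so it is well founded. By Lemma \ref{lem:N} it is $\pi$-narrow. Hence so is its square, which therefore embeds into it. By Theorem \ref{thm:sandwich}, $N_\pi$ is indivisible, and so is every space equimorphic to it.

Conversely, let $M$ be countable and indivisible with this spectrum. Apply Subsection \ref{sub:narrow} with $r=\rho=0$, and let $\pi$ be given by Lemma \ref{lem:pattern}. Then $M\emb N_\pi$ by Lemma \ref{lem:N}. Proposition \ref{prop:narrow}, with $p$ and $q$ constant, gives $N_\pi\emb M$.

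Wideness is invariant under equimorphy, and by Lemma \ref{lem:N} it determines $\pi$.
\end{proof}

\subsection{Oscillation stability}
A metric space $M$ is \emph{oscillation stable}, or \emph{approximately indivisible}, if for every finite colouring and every $r>0$ some copy of $M$ lies within distance $r$ of one colour class.

For an ultrametric space, this holds if and only if, for each $r>0$, every finite colouring which is constant on the closed balls of radius $r$ is constant on a copy of $M$. Indeed, the classes of such a colouring coincide with their $r/2$-neighbourhoods. Conversely, given any colouring, we may give each of these balls the colour of one of its points.

\begin{theorem}\label{thm:osc}
Let $M$ be a separable ultrametric space such that $\Spec(M)\cap(r,\infty)$ is finite for every $r>0$. The following are equivalent.
\begin{itemize}
\item[(i)] $M$ is oscillation stable.
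\item[(ii)] For every $r>0$ there is an embedding $f:M_r\times M_r\to M_r$ such that $P\emb f(P,Q)$ and $Q\emb f(P,Q)$ for all $P,Q\in M_r$.
\end{itemize}
\end{theorem}

\begin{proof}
For $r>0$ the space $M_r$ is countable and has a finite spectrum.

Suppose (i) and fix $r$. If $M_r$ is a single point there is nothing to prove. Otherwise apply Corollary \ref{cor:square} with $\rho=r$. The admissible colourings of $f(P,Q)$ are the constant ones. So $f(P,Q)\to_r(P,Q)$ says that both $P$ and $Q$ embed into $f(P,Q)$.

Suppose (ii), and consider a finite colouring which is constant on the closed balls of radius $r$. By induction on the number of colours, we may suppose that there are two. View it as a colouring of $M_r$ and pull it back by $f$. By Theorem \ref{thm:product} and symmetry, we may suppose that there is a non-expansive $\varphi:M_r\to M_r$ such that all the balls $f(P,\varphi(P))$ have the same colour. The map $P\mapsto f(P,\varphi(P))$ is an embedding of $M_r$. Embedding each $P$ into $f(P,\varphi(P))$, we obtain a copy of $M$ of that colour.
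\end{proof}

\section{Limits of the description}

\subsection{An indivisible space which does not contain its square}
Finite multiplicities multiply in a product, while a partition only requires them to add. Over infinitely many levels this makes a difference.

\begin{proposition}\label{prop:example}
There is a countable indivisible space $M$ such that $M\times M$ does not embed into $M$.
\end{proposition}

\begin{proof}
For $k\geq1$, let $E_k$ be the set of finitely supported sequences of integers $(x_n)_{n\geq1}$ with $0\leq x_n\leq kn$. Two sequences which first differ at $n$ are at distance $2^{-n}$. Let $M$ be the $1$-sum of the $E_k$.

The space $E_1\times E_1$ has diameter $1/2$ and contains, for each $n$, a $2^{-n}$-equilateral set of size $(n+1)^2$. In $E_k$ such sets have at most $kn+1$ points. So $M\times M$ does not embed into $M$.

To see that $M$ is indivisible, it suffices to show that $E_{2k}\to(E_k,E_k)$. Indeed, one colour then serves for infinitely many $k$, and the spaces $E_k$ increase with $k$.

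For $1\leq n\leq\infty$, the closed balls of $E_k$ of radius $2^{-n}$ are all isometric to one space $T_n$. Here $T_1=E_k$ and $T_\infty$ is a point. Colour $E_{2k}$ with no blue copy of $E_k$. Call a closed ball of radius $2^{-n}$ \emph{large} if it contains a blue copy of $T_n$. Call a ball, or a point, \emph{free} if it lies in no large ball. Then $E_{2k}$ is free, and free points are red.

Let $F$ be a free ball of radius $2^{-n}$, with $n$ finite. Then $F$ contains a free point. Otherwise, take any copy of $T_n$ in $F$. It is covered by maximal large balls, and these lie in $F$. Such a ball, of radius $2^{-j}$ say, meets it in a copy of $T_j$, which we may replace by a blue copy in the same ball. This produces a blue copy of $T_n$ in $F$, which is impossible.

Moreover, at most $kn$ of the $2kn+1$ sons of $F$ are large, since $F$ is not large. So at least $kn+1$ of them are free. Thus the set $R$ of free points is non-empty, and each of its closed balls of radius $2^{-n}$ has at least $kn+1$ sons. Apply Lemma \ref{lem:embed} to the pairs made of a copy of some $T_n$ and a closed ball of $R$ of radius $2^{-n}$. We get $E_k\emb R$, so there is a red copy of $E_k$.
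\end{proof}

\subsection{Complexity}
The ultrametrics on $\omega$ with values in $\{0\}\cup\{2^{-n}:n<\omega\}$ form a standard Borel space, and all of them are well founded. The definition of indivisibility quantifies over colourings and then over embeddings, so it is a $\Pi^1_2$ condition. For replete spaces, Theorem \ref{thm:sandwich} removes the first quantifier. The second cannot be removed.

\begin{proposition}\label{prop:analytic}
In this space, the replete indivisible ultrametrics form a complete analytic set. No Borel set separates them from the replete ultrametrics which are not indivisible.
\end{proposition}

\begin{proof}
Repleteness and the relation $M\times M\emb M$ are analytic conditions, so the set is analytic by Theorem \ref{thm:sandwich}. The trees on $\omega$ with an infinite branch form a complete analytic set \cite{Kec}. It therefore suffices to assign to each non-empty tree $T$, in a Borel way, a replete space $M_T$ which is indivisible exactly when $T$ has an infinite branch.

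Let $X_T$ be the set of sequences $((k_1,i_1),\dots,(k_n,i_n),i)$ with $n\geq0$, $(k_1,\dots,k_n)\in T$ and $i_1,\dots,i_n,i\in\omega$. Two of them which first differ at position $m$ are at distance $2^{-m}$. This space is discrete and replete. It contains a sequence $(y_j)$ with $d(y_j,y_{j+1})$ strictly decreasing if and only if $T$ has an infinite branch.

Let $X$ be the space obtained in this way from a single infinite branch. Every countable discrete space with spectrum in $\{0\}\cup\{2^{-m}:m\geq1\}$ embeds into $X$. To see this, number the sons at each level, and record for each point the numbers of its successive sons, up to the first one which is a singleton.

Let $A$ and $B$ be obtained from $X$ by replacing each distance $2^{-m}$ by $2^{-2m}$ and by $2^{-2m+1}$ respectively. Let $M_T$ be the $1$-sum of infinitely many copies of each of $A$, $B$ and $X_T$. It is replete.

If $T$ has an infinite branch, then $X\emb X_T$. The product of any two summands is discrete, so it embeds into $X_T$. Hence $M_T\times M_T\emb M_T$, and $M_T$ is indivisible.

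If $T$ has no infinite branch, neither $A$ nor $B$ embeds into $X_T$, and neither embeds into the other. Colour the summands isometric to $A$ blue and the others red. There is no red copy of $A$ and no blue copy of $B$, so $M_T$ is not indivisible.
\end{proof}

We do not know whether indivisibility remains analytic for countable ultrametric spaces which are not tame.

\end{document}
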